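\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\title[Classification of group-labeled light dual multinets]{The classification of group-labeled light dual multinets in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group whose order is not divisible by the characteristic of $\K$. We show that if $G$ labels a light dual multinet spanning $\PG(2,\K)$, then $G$ is abelian with at most two generators, dihedral or dicyclic. Unless $G$ is the quaternion group of order $8$, the multinet is algebraic or of tetrahedron type. Nothing is assumed about the lengths of the lines, and no computer is used. In particular, the possible exceptions $\Alt_4$, $\Sym_4$ and $\Alt_5$ in the classification of dual $3$-nets do not occur.
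\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic $p\geq 0$ and a group $G$ of finite order $n$. A \emph{light dual multinet} $\Lambda$ labeled by $G$ is given by three injective maps $a,b,c:G\to\PG(2,\K)$ with pairwise disjoint images $A,B,C$, its \emph{components}, such that
\[ a(x),\ b(y),\ c(z)\ \text{ are collinear whenever } xyz=1. \]
This is the definition of Korchm\'aros and Nagy \cite{KN}, with $c(z)=\alpha_3(z^{-1})$. Multinets themselves go back to Falk and Yuzvinsky \cite{FY}. A line meeting two components is a \emph{line of $\Lambda$}. It meets all three in the same number of points, its \emph{length}. If all lengths are $1$, then $\Lambda$ is a \emph{dual $3$-net}. We call $\Lambda$ \emph{degenerate} if it is contained in a line.

There are two infinite families of examples. First, $\Lambda$ is \emph{algebraic} if it lies on a possibly reducible cubic; see \cite{Yu,KN}. Second, let $H$ be a cyclic subgroup of index $2$ and order $m\geq2$ which is inverted by an element $g\notin H$. Then $G$ is \emph{dihedral} if $g^2=1$, and \emph{dicyclic} otherwise. We say that $\Lambda$ is of \emph{tetrahedron type} (with respect to $H$) if there are vectors $v_1,\ldots,v_4\in\K^3$ such that the images of the two cosets of $H$ are the sets
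\[ \{v_i-\zeta v_j \mid \zeta^m=1\}, \]
with $ij=23,14$ for $A$, $ij=31,24$ for $B$, and $ij=12,34$ for $C$. Thus $\Lambda$ is a projection of $6m$ points on the edges of a tetrahedron in $\PG(3,\K)$; see \cite{PY,KNP,BY}. The center of the projection lies on a face exactly when three of the $v_i$ are dependent.

The earlier classification results assume $p=0$ or $p>n$. Korchm\'aros, Nagy and Pace \cite{KNP} proved that a group-labeled dual $3$-net is algebraic, or of tetrahedron type, or labeled by one of $Q_8$, $\Alt_4$, $\Sym_4$, $\Alt_5$. The quaternion group $Q_8$ does occur, by Urz\'ua \cite{Ur}. Nagy and Pace \cite{NP} excluded the last three groups for $p=0$ by a Gr\"obner basis computation. The corresponding statement for $p>0$ is recorded as a conjecture in \cite{BN}. Korchm\'aros and Nagy \cite{KN} classified the group-labeled light dual multinets having a line of length at least $9$ and no line of length $3$. For shorter lines, Bogya and Nagy \cite{BN} treated by computer the multinets of order $6$ with a unique line of length greater than $1$.

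We remove both hypotheses on the lengths, and we weaken the condition on $p$.

\begin{theorem}\label{th:main}
Let $G$ be a group of order $n$, and assume that $p=0$ or $p\nmid n$. Let $\Lambda$ be a nondegenerate light dual multinet in $\PG(2,\K)$ labeled by $G$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $G$ is abelian with at most two generators, and $\Lambda$ is algebraic.
\item $G$ is dihedral or dicyclic, and $\Lambda$ is of tetrahedron type. In the dicyclic case the center of the projection lies on a face.
\item $G\cong Q_8$.
\end{enumerate}
Every nontrivial group in this list whose order is not divisible by $p$ does occur.
\end{theorem}

\begin{corollary}\label{co:long}
If, in addition, $\Lambda$ has a line of length $m\geq3$, then exactly one of the following holds.
\begin{enumerate}[\rm(i)]
\item $n=2m$, $G$ is abelian, and $\Lambda$ lies on that line and an irreducible conic.
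\item $n=3m$, $G$ is abelian, and $\Lambda$ lies on a triangle whose sides have length $m$.
\item $n=2m$, $G$ is dihedral or dicyclic, and $\Lambda$ is of tetrahedron type with center on a face.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{co:nets}
The classification of group-labeled dual $3$-nets in \cite{KNP} holds whenever $p\nmid n$, and the groups $\Alt_4$, $\Sym_4$, $\Alt_5$ do not occur in it.
\end{corollary}

The bound $3$ in Corollary \ref{co:long} is best possible, since lines of length $2$ appear in other projections of the tetrahedron \cite{BY}. The condition $p\nmid n$ cannot be dropped, since cosets on a cuspidal cubic realize elementary abelian $p$-groups of any rank. In case (iii) of the theorem we identify the group but do not parametrize the multinets.

Section 2 fixes the notation, and Section 3 describes the two families. Section 4 deals with cyclic groups and with central involutions. Section 5 settles the small groups, and Section 6 shows that a large coset usually determines the cubic. The theorem is proved by induction in Section 7. The main new tool is to multiply the points of a coset, viewed as linear forms. This gives a multinet of conics or cubics labeled by a quotient group.

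\section{Notation and background}

From now on, no labeling group has order divisible by $p$, and \emph{multinet} means light dual multinet. The definition makes sense in any projective space. A general projection takes a nondegenerate multinet to a nondegenerate planar one. Multinets are planar unless stated otherwise. We write $\Z_m$ for the cyclic group and $V_4$ for $\Z_2^2$.

\subsection{Subnets}
We may permute the components, and we may relabel by $(x,y,z)\mapsto(gxh^{-1},hyk^{-1},kzg^{-1})$. For $S\leq G$, the triples
\[ \bigl(a(gSh^{-1}),\,b(hSk^{-1}),\,c(kSg^{-1})\bigr) \]
are multinets labeled by $S$. We call them \emph{$S$-subnets}, and we call their components \emph{$S$-members}.

\begin{lemma}\label{lm:basic}
In any projective space the following hold.
\begin{enumerate}[\rm(i)]
\item A subspace meeting two components cuts out an $S$-subnet for some $S\leq G$. For a line of $\Lambda$ we call $S$ its \emph{group}; it is defined up to conjugacy.
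\item If $G$ is cyclic, then $\Lambda$ lies in a plane. If $n$ is prime and $\Lambda$ is nondegenerate, then $\Lambda$ is a dual $3$-net.
\item If $\Lambda$ is nondegenerate and $|S|\geq2$, then every $S$-member belongs to a nondegenerate $S$-subnet.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Relabel so that the subspace contains $a(1),b(1),c(1)$. It then contains $a(x)$ if and only if it contains any one of $b(x^{\pm1})$, $c(x^{\pm1})$, and these $x$ form a subgroup. (ii) Apply (i) to the span of $a(1),b(1),a(g)$, where $g$ generates $G$, and to the lines of $\Lambda$. (iii) Otherwise the line of that member would contain the two other components of $\Lambda$, and hence all of $\Lambda$.
\end{proof}

\begin{lemma}\label{lm:V4}
In any projective space, each component of a multinet labeled by $V_4$ spans the same subspace as the multinet. Hence no line of a nondegenerate multinet has a group containing $V_4$.
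\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{lm:basic}(i), some hyperplane contains $A$ and misses $B\cup C$. Send it to infinity and write $V_4$ additively. For $t\neq0$, the points $b(y),c(z),b(y+t),c(z+t)$ form a parallelogram, so $b(y)+b(y+t)=c(z)+c(z+t)$ for all $y,z$. Thus $b(0)+b(t)=b(s)+b(s+t)$ for distinct nonzero $s,t$. Exchanging $s$ and $t$ and subtracting gives $2b(s)=2b(t)$, a contradiction. The last claim follows from Lemma \ref{lm:basic}(iii).
\end{proof}

\subsection{Classical facts}
Put $W=\K^3$. We regard points as vectors of $W$, that is, as linear forms on the dual plane. The \emph{form} of a finite point set $X$ is the product of its points in $\Sym^{|X|}W$, and it determines $X$. By Noether's $AF+BG$ theorem, \emph{the forms of the three components of a dual $3$-net are linearly dependent}; cf.\ \cite{Yu,FY}.

A \emph{Lam\'e configuration} consists of nine distinct points cut out by two triples of lines with no line in common. A cubic through eight of these points contains the ninth.

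Let $\Gamma$ be a reduced cubic, and let $J$ be the group of classes of line bundles of degree $0$ on each irreducible component. Then $J$ is an elliptic curve, $\K^*$ or $\K$. Distinct smooth points have distinct classes. Three smooth points on a line not contained in $\Gamma$ add up to the class $\delta$ of a line section. The group $J$ acts on the smooth points by translations. On a linear component it acts by projectivities fixing the singular points. Translations of order $3$ are induced by projectivities of the plane. If $\Gamma$ is irreducible and $P$ is a flex, then so is the involution taking $Q$ to the third point on $PQ$.

\section{Tetrahedron type and algebraic multinets}

In Sections 3--6, $\Lambda$ is nondegenerate. For a subgroup $H$ of index $2$ we write $A^+=a(H)$ and $A^-=a(G\setminus H)$, and similarly for $B$ and $C$.

\begin{lemma}\label{lm:two}
Suppose that $A$ and $B$ lie on lines $m_1$ and $m_2$, meeting in $v$. Let $v_1,v_2$ be the centroids of $A,B$ in the affine lines $m_i\setminus\{v\}$. Then $\Lambda$ lies on the triangle $vv_1v_2$, and
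\[ a(x)=v_1-\alpha(x)v,\qquad b(y)=v_2-\beta(y)v,\qquad c((xy)^{-1})=\beta(y)v_1-\alpha(x)v_2 . \]
Here $\alpha(xh)=\chi(h)\alpha(x)\neq0$ and $\beta(hy)=\chi(h)^{-1}\beta(y)\neq0$ for an injective character $\chi$. In particular, $G$ is cyclic.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:basic}(i), each $m_i$ meets only one component. Projection from a point of $C$ is an affine map $m_1\setminus\{v\}\to m_2\setminus\{v\}$ taking $A$ to $B$, hence $v_1$ to $v_2$. So $C$ lies on $v_1v_2$. Also $v_1\notin A$, as otherwise $B=\{v_2\}$; likewise $v_2\notin B$. This gives the formula for $c$, so $\alpha(x)/\beta(y)$ depends only on $xy$. Therefore $\alpha(xh)/\alpha(x)=\beta(h^{-1}y)/\beta(y)$ for all $x,y$, and we take this common value as $\chi(h)$.
\end{proof}

\begin{proposition}\label{pr:tetra}
Let $|G:H|=2$ and $|H|\geq2$. If $A^-,B^-,C^-$ lie on three distinct concurrent lines, then Theorem \ref{th:main}(ii) holds with respect to $H$.
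\end{proposition}
\begin{proof}
Let $v_4$ be the common point and $v_1,v_2,v_3$ the three centroids. Apply Lemma \ref{lm:two} to $(A^-,B^-,C^+)$, $(A^+,B^-,C^-)$ and $(A^-,B^+,C^-)$. It shows that $H$ is cyclic, and that the points of $A^-,B^-,C^-$ are $v_1-\alpha(x)v_4$, $v_2-\beta(y)v_4$, $v_3-\gamma(z)v_4$. After rescaling $v_1,v_2,v_3$, the values of $\alpha,\beta,\gamma$ are the $|H|$-th roots of unity. So all six members have the required form.

Fix $g\notin H$ and put $\theta(h)=g^{-1}hg$. The three characters $\chi_i$ given by the lemma satisfy $\chi_i(h)^{-1}=\chi_{i+1}(\theta h)$, with indices modulo $3$, because $hy=y\theta(h)$ for $y\notin H$. Hence $\chi_1(h)^{-1}=\chi_1(\theta^3h)=\chi_1(\theta h)$. So $g$ inverts $H$, and $g^4=1$.

Evaluating $\alpha,\beta,\gamma$ at $g$, we see that $a(g^{-2})=\gamma v_2-\beta v_3$, $b(g^{-2})=\alpha v_3-\gamma v_1$ and $c(g^{-2})=\beta v_1-\alpha v_2$ are collinear. If $v_1,v_2,v_3$ are independent, then $(A^+,B^+,C^+)$ is a dual $3$-net. In that case $g^{-6}=1$, so $g^2=1$.
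\end{proof}

\begin{remark}\label{rm:exist}
Let $G$ be dihedral or dicyclic and $\chi$ an injective character of $H$. Choose $v_1,v_2,v_3$ generally on a line, and $v_4$ off that line. Put $\alpha(gh)=\beta(gh)=\gamma(gh)=\chi(h)$. Since $gh\cdot gh'=g^2h^{-1}h'$, the formulas above define a multinet labeled by $G$. An abelian group with two generators embeds in an ordinary elliptic curve, and three distinct cosets with sum containing $\delta$ form a dual $3$-net. This proves the last assertion of Theorem \ref{th:main}.
\end{remark}

\begin{proposition}\label{pr:alg}
Let $n\geq4$, and let $\Lambda$ lie on a cubic $\Gamma$. Then $\Gamma$ is reduced and smooth at the points of $\Lambda$, and $G$ is abelian with at most two generators. There are $H\leq G$ and an embedding $\varepsilon:H\to J$ such that $a(xh)=a(x)+\varepsilon(h)$ for $x\in G$, $h\in H$, and likewise for $b$ and $c$. One of the following holds.
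\begin{enumerate}[\rm(a)]
\item $H=G$, $\Lambda$ is a dual $3$-net, and each of $A,B,C$ lies on one irreducible component of $\Gamma$.
\item $H$ is cyclic of index $2$, and $\Gamma$ consists of an irreducible conic and a line of $\Lambda$ with group $H$.
\item $H$ is cyclic of index $3$, and $\Gamma$ is a triangle whose sides are lines of $\Lambda$ with group $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
A line of $\Lambda$ not contained in $\Gamma$ has length $1$ and meets $\Gamma$ in smooth points. Suppose that $a(x)$ is singular. Then all lines of $\Lambda$ through it lie in $\Gamma$, and they partition $B$. If there are two, they contain complementary cosets of one subgroup of index $2$, so they share $n/2\geq2$ points of $A$. If there are three, they make up $\Gamma$ and contain only $n-2$ points of $A$. Both are absurd. So all points of $\Lambda$ are smooth, and $\Gamma$ is reduced since they are not collinear.

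If no line of $\Lambda$ lies in $\Gamma$, put $H=G$. Otherwise let $\ell\subset\Gamma$ be a line of $\Lambda$, cutting out $(a(H),b(H),c(H))$. If the residual conic is irreducible, then $xy\in H$ for all $x,y\notin H$, so $|G:H|=2$.

Suppose that the residual conic is $\ell_1\cup\ell_2$. Projecting from $a(1)$ gives $|B\cap\ell_1|=|C\cap\ell_2|$, and the same holds for any two distinct components in either order. So $\ell_1,\ell_2$ are lines of $\Lambda$ of equal length. By symmetry all three lengths are $n/3$. The set $\{x\mid a(x)\in\ell_1\}$ has $|H|$ elements and is stable under multiplication by $H$ on both sides. So $H$ is normal of index $3$.

Call $(x,y)$ good if the line $a(x)b(y)$ is not in $\Gamma$. In all cases the good pairs form a connected bipartite graph on two copies of $G$. For a good pair and $h\in H$ we have $a(xh)+b(h^{-1}y)=a(x)+b(y)$. Hence there is an injective homomorphism $\varepsilon$ with
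\[ a(xh)-a(x)=\varepsilon(h)=b(hy)-b(y) \quad\text{for all } x,y. \]
Its image is finite, so it lies in $J$. Using $B$ and $C$ instead, $b(yh)-b(y)=\varepsilon(yhy^{-1})$ is independent of $y$. So $H$ is central and $G$ is abelian. A subgroup of $J$ of order prime to $p$ has at most two generators. If $\Gamma$ is reducible, then $J=\K^*$, so $H$ is cyclic and $\Gamma$ is not three concurrent lines.
\end{proof}

The vertices used in the next proof come from \cite[Section 4.2]{KNP}.

\begin{proposition}\label{pr:coll}
Let $H$ be a cyclic normal subgroup with $|H|\geq3$, and suppose that all $H$-members are collinear. Then Theorem \ref{th:main}(i) or (ii) holds.
\end{proposition}
\begin{proof}
Write $A_x=a(xH)$, and similarly $B_y$ and $C_z$. By Lemmas \ref{lm:basic}(iii) and \ref{lm:two}, each member $X$ lies on a side of the triangle of a nondegenerate $H$-subnet. The two vertices on this side are the fixed points of the projectivities that translate $X$ by $H$. Since $|H|\geq3$, they depend only on $X$. Call this pair the \emph{edge} of $X$.

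Case 1: All $H$-subnets are nondegenerate. Let $A_1,B_1,C_1$ have edges $P_2P_3$, $P_3P_1$, $P_1P_2$. The edge of $C_z$ has exactly one point in common with each of $P_2P_3$ and $P_3P_1$. So it is either $P_1P_2$ or a \emph{new} edge $P_3O$, with $O\neq P_1,P_2$. Likewise the new edges in $A$ and $B$ have the form $P_1O$ and $P_2O$.

If there is no new edge, then $\Lambda$ lies on a triangle. Otherwise new edges occur in all three components. Edges from different components meet, so $O$ is the same for all of them. Each subnet has zero or two new edges. Hence the elements labeling old edges form one subgroup of index $2$, and Proposition \ref{pr:tetra} applies.

Case 2: Some line $\ell$ cuts out $(a(L),b(L),c(L))$ with $H\leq L$. A member off $\ell$ forms a nondegenerate subnet with a member on $\ell$, so its edge has exactly one point on $\ell$. Three such edges cannot form a triangle. Hence, for $x,y\notin L$,
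\begin{equation}\label{eq:same}
A_x \text{ and } B_y \text{ span the same line} \iff xy\notin L .
\end{equation}
The same holds for the other pairs of components.

If $|G:L|\geq4$, take $x\notin L$, $x'\notin L\cup Lx$ and $y\notin L\cup x^{-1}L\cup x'^{-1}L$. Then $A_x,B_y,A_{x'},B_{x^{-1}}$ span the same line, contrary to \eqref{eq:same}. If $|G:L|=3$, then \eqref{eq:same} puts all points off $\ell$ on two lines, so $\Lambda$ is algebraic.

Let $|G:L|=2$. Any two members off $\ell$ from different components form a triangle with a member on $\ell$. So their edges have the same endpoint off $\ell$ and different endpoints on $\ell$. For the members of $A$ and $B$, the endpoints on $\ell$ lie in the edge of $C_1$, so there is only one for $A$ and one for $B$. The same follows for $C$, and Proposition \ref{pr:tetra} applies to $L$.
\end{proof}

\section{Cyclic groups and central involutions}

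The next result is due to Yuzvinsky \cite{Yu} and to \cite{KNP} for dual $3$-nets, and it appears in \cite{KN} for multinets. We follow their use of Lam\'e configurations.

\begin{proposition}\label{pr:cyclic}
If $G$ is cyclic, then $\Lambda$ is algebraic.
\end{proposition}
\begin{proof}
Let $G=\Z_n$. Any nine points lie on a cubic, so assume $n\geq4$. Suppose first that no line has length $n/2$. For $i+j+k=0$, consider the six lines through $a(i+d_1)$, $b(j+d_2)$, $c(k+d_3)$, where $(d_1,d_2,d_3)$ is a permutation of $(-1,0,1)$. If an even and an odd permutation gave the same line, its group would contain $2$. So these lines cut out a Lam\'e configuration $\mathcal L(i,j,k)$.

Some cubic contains $\mathcal L(0,0,0)$ and $b(2)$. If it contains $\mathcal L(i,0,-i)$, then it contains $\mathcal L(i-1,1,-i)$, and then $\mathcal L(i-1,0,1-i)$. So it contains $A\cup C$, and the configurations $\mathcal L(-j,j,0)$ give $B$.

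Now let a line $\ell$ contain the points with even labels. For odd $x,y,z$, consider the hexagon
\[ a(x),\ b(y),\ c(z),\ a(x+2),\ b(y-2),\ c(z+2). \]
Its opposite sides meet in three points of $\ell$, one in each component. The six sides are distinct, since only one of the four $\langle2\rangle$-subnets is degenerate. So we have a Lam\'e configuration, and a conic through five vertices contains the sixth. Starting from one such conic and varying $z$, $x$ and $y$ in turn, we find that it contains all points off $\ell$.
\end{proof}

For abelian $G$, the \emph{translation by $u$} maps $a(x),b(x),c(x)$ to $a(xu),b(xu),c(xu)$. The following projectivity is also used in \cite[Section 2]{NP}.

\begin{lemma}\label{lm:phi}
If $G=\Z_3$, then the translation by $1$ is induced by a unique projectivity $\varphi$. In a suitable basis, $\varphi=\mathrm{diag}(1,\omega,\omega^2)$ with $\omega$ of order $3$. If $a(0),a(1),a(2)$ are the coordinate points and $r_i(P)=P_{i+1}/P_{i+2}$, then
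\[ r_{i+1}(\varphi P)=\kappa_i\,r_i(P) \quad\text{for constants with } \kappa_0\kappa_1\kappa_2=1 .\]
\end{lemma}
\begin{proof}
Uniqueness holds because $a(0),a(1),b(0),b(1)$ form a frame. If all components are collinear, use Lemma \ref{lm:two}. Otherwise let $A$ be the coordinate triangle and put $f_i(j)=r_i(b(j))$, so that $r_i(c(k))=f_i(-i-k)$. Since $r_0r_1r_2=1$, we have $\prod_if_i(j)=\prod_if_i(j-i)=1$ for all $j$. Comparing two such products with a common factor $f_{i+2}(j)$ gives
\[ f_i(j)f_{i+1}(j)=f_i(j-1)f_{i+1}(j+1). \]
So $\kappa_i=f_{i+1}(j+1)/f_i(j)$ is independent of $j$, and $\kappa_0\kappa_1\kappa_2=1$. The displayed formula of the lemma now defines a cyclic monomial map with the required properties.
\end{proof}

\begin{proposition}\label{pr:quot}
Let $Z$ be a central subgroup of order $2$. Suppose that no line of $\Lambda$ has a group containing all $g$ with $g^2\in Z$. Then the forms of the $Z$-members make up a multinet $\Lambda/Z$ in $\mathbb P(\Sym^2W)$, labeled by $G/Z$. If $\Lambda/Z$ lies in a plane, then $\Lambda$ is algebraic.
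\end{proposition}
\begin{proof}
The forms of a nondegenerate $Z$-subnet are dependent. Let $F_1,F_2,F_3$ be the forms of a $Z$-subnet lying on a line $\ell$. Relabel so that it contains $a(1),b(1),c(1)$, and take $g$ outside the group of $\ell$ with $g^2\in Z$. Let $F_1',F_2',F_3'$ be the forms of $a(gZ),b(gZ),c(gZ)$, scaled to take the value $1$ at the point $\ell$ of the dual plane. For $\{i,j,k\}=\{1,2,3\}$, the forms $F_i,F_j',F_k'$ belong to a nondegenerate subnet, and $F_i$ vanishes at $\ell$. So $F_i$ is proportional to $F_j'-F_k'$, and $F_1,F_2,F_3$ are dependent.

Suppose that all the forms lie in a $3$-dimensional space $N$. For $v\in W$, let $D(v)$ be the determinant of the map $W\to\Sym^2W/N$, $w\mapsto vw$. Then $D$ is a cubic form vanishing on $\Lambda$. If $D$ were zero, every $v$ would divide a nonzero element of $N$. By dimension, all elements of $N$ would then be reducible. But by Lemma \ref{lm:two} a nondegenerate $Z$-subnet has forms $v_i^2-v_j^2$ for a basis $v_1,v_2,v_3$, and their span contains irreducible forms.
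\end{proof}

\begin{corollary}\label{co:quot}
If $G$ is $\Z_4\times\Z_2$ or $\Z_6\times\Z_2$, then $\Lambda$ is algebraic. For any $G$, no line of $\Lambda$ has a group containing $Q_8$.
\end{corollary}
\begin{proof}
For the first claim, choose $Z$ with $G/Z$ cyclic. Proposition \ref{pr:quot} applies by Lemmas \ref{lm:V4} and \ref{lm:basic}(ii).

If the second claim fails, Lemma \ref{lm:basic}(iii) gives a nondegenerate $Q_8$-subnet $\Delta$ with a component on a line $\ell$. This $\Delta$ is a dual $3$-net, so $\Delta/Z$ is defined. It is labeled by $V_4$ and has a component in $\mathbb P(\Sym^2\ell)$. By Lemma \ref{lm:V4} it lies entirely there, so $\Delta\subset\ell$, a contradiction.
\end{proof}

\section{Multinets labeled by small groups}

\subsection{Dihedral groups and $\Z_2^3$}
Our use of Desargues' theorem extends \cite[Lemma 4.1]{Yu}.

\begin{lemma}\label{lm:dih}
Let $G$ be dihedral or dicyclic with respect to $H=\langle h\rangle$, and put $m=|H|$.
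\begin{enumerate}[\rm(i)]
\item If $G$ is dihedral with $m\leq4$, or if $H$ is the group of a line, then Theorem \ref{th:main}(ii) holds with respect to $H$.
\item If $G$ is dihedral with $m=5$, then some $H$-member lies on two lines through a point not belonging to that member.
\end{enumerate}
\end{lemma}
\begin{proof}
At most one $H$-subnet is degenerate. Relabel so that the three other than $(A^+,B^+,C^+)$ are nondegenerate. Let $x,y,z\notin H$, and call $(x,y,z)$ \emph{bad} if $a(x),b(y),c(z)$ are collinear.

If $H$ is the group of a line, no triple is bad. In the other cases, each pair $(y,z)$ lies in at most one bad triple. Indeed, otherwise the group of the line $b(y)c(z)$ would contain an element outside $H$ and a nontrivial element of $H$. It would then equal $G$ or contain $V_4$.

The triples $(x,y,z)$ and $(xh,h^{-1}y,h^{-1}z)$ have the same products $xy$, $yz$, $zx$. If neither is bad, they give two triangles whose corresponding sides are distinct and meet in $c((xy)^{-1})$, $a((yz)^{-1})$, $b((zx)^{-1})$. These three points are collinear, either because $xy\cdot zx\cdot yz=(xyz)^2=1$, or because $H$ is the group of a line. By Desargues' theorem, the line $a(x)a(xh)$ passes through
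\[ O=b(y)b(h^{-1}y)\cap c(z)c(h^{-1}z). \]
The two lines defining $O$ are distinct, and $O\notin A^-$, since no subnet containing $B^-$ is degenerate.

Fix $y,z$. All but at most two of the $m$ sides $a(x)a(xh)$ of the polygon $A^-$ pass through $O$. Consecutive sides through $O$ coincide. So $A^-$ lies on two lines through $O$, which proves (ii).

If $(y,z)$ lies in no bad triple, then at most one side fails, and $A^-$ lies on one line through $O$. By symmetry $B^-$ and $C^-$ are collinear too, and Proposition \ref{pr:tetra} applies.

It remains to show that such a pair exists when $m\leq4$. Otherwise each of the $m^2$ lines joining $B^-$ to $C^-$ contains exactly one point of each of the six members. A point $P\in A^+$ lies on $m$ of these lines, and they cover the other five members. One of the $m^2$ lines misses $P$, and its five points outside $A^+$ lie on five different lines through $P$. So $m\geq5$.
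\end{proof}

\begin{lemma}[{cf.\ \cite{Yu,KN}}]\label{lm:222}
$G\not\cong\Z_2^3$.
\end{lemma}
\begin{proof}
Suppose otherwise, and fix $H$ of order $2$. For $x\in G/H$, let $L_a(x),L_b(x),L_c(x)$ be the lines spanned by the corresponding members. By Lemmas \ref{lm:V4} and \ref{lm:dih}, every $V_4$-subnet is of tetrahedron type. So $L_a(x),L_b(y),L_c(z)$ pass through a common vertex whenever $x+y+z\neq0$.

We may assume that $L_a(0),L_b(0),L_c(0)$ form a triangle. Fix $x\neq0$. The lines $L_a(x),L_b(x),L_c(x)$ join the vertices of this triangle to a fourth vertex $O$. They are not all equal, say $L_a(x)\neq L_b(x)$. For every $y\neq0$, the line $L_c(y)$ then passes through $O$ and through $L_a(0)\cap L_b(0)$. So these three lines coincide, contrary to Lemma \ref{lm:V4}.
\end{proof}

\subsection{The group $\Z_3^2$}
For dual $3$-nets with $p=0$ or $p>9$, the next result was proved by computer algebra in \cite{NP}. We take from there the plan of comparing the projectivities of two subnets, and the final contradiction.

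\begin{proposition}\label{pr:33}
If $G=\Z_3^2$, then $\Lambda$ is algebraic.
\end{proposition}
\begin{proof}
Write $G$ additively, and let $U=\langle u\rangle$ have order $3$.

Step 1: \emph{It suffices to find a projectivity $\varphi$ inducing the translation by $u$.} By Lemma \ref{lm:phi}, $\varphi=\mathrm{diag}(1,\omega,\omega^2)$ in some basis $e_0,e_1,e_2$. The orbit of a point $(X,Y,Z)$ has form
\[ X^3e_0^3+Y^3e_1^3+Z^3e_2^3-3XYZ\,e_0e_1e_2 . \]
A degenerate $U$-subnet lies on a coordinate line, so its forms are dependent too. Thus the nine forms make up a multinet labeled by $\Z_3$, and they lie in a plane. Hence a nontrivial combination of $X^3,Y^3,Z^3,XYZ$ vanishes on $\Lambda$.

Step 2: \emph{Reduction to dual $3$-nets.} Let $U$ be the group of a line $\ell$. The six members off $\ell$ form a cycle in which any two neighbors, together with a member on $\ell$, make a nondegenerate subnet. If one of the six is collinear, then all are, by Lemma \ref{lm:two}, and Proposition \ref{pr:coll} applies. Otherwise the projectivities of these six subnets preserve $\ell$. Each is therefore determined by its action on a noncollinear triple off $\ell$. So they coincide, and Step 1 applies.

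Now let $\Lambda$ be a dual $3$-net. By Proposition \ref{pr:coll} we may assume that $a(0),a(u),a(2u)$ are the coordinate points $e_0,e_1,e_2$. For $v\notin U$, let $\varphi_j$ be the projectivity of the subnet containing $a(U)$ and $b(jv+U)$, with constants $\kappa_{ij}$ as in Lemma \ref{lm:phi}.

If a projectivity translates two components of a $U$-subnet by $u$, then it translates the third. So if two of the $\varphi_j$ coincide, they translate all of $\Lambda$, and we are done. Assume that they are distinct. Put $t_{0j}=1$, $t_{1j}=\kappa_{0j}$, $t_{2j}=\kappa_{0j}\kappa_{1j}$ and $s(y)=r_0(b(y))$. Then
\begin{equation}\label{eq:t}
r_i(b(y+iu))=t_{ij}\,s(y)\qquad\text{for } y\in jv+U .
\end{equation}

Step 3: \emph{Two identities.} Let $E_0,E_1,E_2$ be the dual basis. On the line $e_i=0$ of the dual plane, a point $P$ takes the value $P_{i+2}(S+r_i(P))$ at $E_{i+1}+SE_{i+2}$.

For each subgroup of order $3$, the nine forms of its members make up a multinet labeled by $\Z_3$, so they lie in a plane. On $e_i=0$ the three forms from $B$ have no common zeros in pairs, because $\Lambda$ is a dual $3$-net. So they are pairwise independent there, and the multinet of forms is nondegenerate. They are dependent modulo the form divisible by $e_i$. For the subgroup $U$ this gives
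\begin{equation}\label{eq:u}
\sum_j d_{ij}\prod_k\bigl(S+t_{ij}s(ku+jv)\bigr)=0\qquad(i=0,1,2),
\end{equation}
with all $d_{ij}\neq0$.

For the subgroup $\langle v\rangle$, let $A_i$ and $B_k$ be the forms of $a(iu+\langle v\rangle)$ and $b(ku+\langle v\rangle)$, and let $N$ be their span. By Lemma \ref{lm:phi}, a linear map $\psi$ of $N$ raises the indices of the $A_i$ and the $B_k$ by $1$, up to scalars. Evaluation at $E_{i+2}$ is a functional $\lambda_i$ on $N$ with kernel $\langle A_i,A_{i+1}\rangle$. Hence $\lambda_{i+1}\psi$ is proportional to $\lambda_i$. Choose nonzero $c_k$ with $\sum_kc_kB_k/\lambda_0(B_k)\in\K A_0$. Applying $\psi^i$ gives $\sum_kc_kB_{k+i}/\lambda_i(B_{k+i})\in\K A_i$. By \eqref{eq:t}, restriction to $e_i=0$ yields
\begin{equation}\label{eq:v}
\sum_k c_k\prod_j\bigl(S+t_{ij}s(ku+jv)\bigr)=0\qquad(i=0,1,2),
\end{equation}
where the $c_k$ do not depend on $i$. The same holds with $v+u$ in place of $v$, with the same $t_{ij}$ and possibly other $c_k$.

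Step 4: \emph{One of the matrices $(t_{ij})$ and $(t_{ij}^{-1})$ is nonsingular.} Otherwise the three distinct columns of $(t_{ij})$ lie on a line and on a conic $\beta_0t_1t_2+\beta_1t_2t_0+\beta_2t_0t_1=0$. This conic is then reducible, so some $\beta_i$ is zero. Hence one row of $(\kappa_{ij})$ is constant. Up to the order of the rows, its columns are $(\kappa,\tau_j,1/(\kappa\tau_j))$ with distinct $\tau_j$. By Vandermonde, $(\kappa_{ij})$ is nonsingular.

On the other hand, \eqref{eq:t} and $r_0r_1r_2=1$ give $\prod_ks(ku+jv)=1/(t_{1j}t_{2j})$. So the product of $r_i$ over $b(jv+U)$ is $t_{ij}^3/(t_{1j}t_{2j})=\kappa_{i+2,j}/\kappa_{ij}$. The values of the form of $b(jv+U)$ at $E_0,E_1,E_2$ are therefore proportional to $(\kappa_{1j},\kappa_{2j},\kappa_{0j})$. These three forms are dependent modulo $e_0e_1e_2$, so $(\kappa_{ij})$ is singular. This is a contradiction.

Step 5: \emph{Conclusion.} Replacing $S$ by $1/S$ shows that identities of the form \eqref{eq:u} and \eqref{eq:v} also hold when all $t_{ij}$ and $s(y)$ are inverted. So in deriving \eqref{eq:eta} below we may assume that $(t_{ij})$ is nonsingular.

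The coefficients of $S^3$ and $S^2$ in \eqref{eq:v} give $\sum_kc_k=0$ and $\sum_kc_ks(ku+jv)=0$ for each $j$. The values of $s$ are distinct, so the case $j=0$ determines $(c_k)$ up to a scalar. We may thus use the same $c_k$ for $v$ and $v+u$. The case $j=1$ then shows that $(c_k)$ is proportional to its cyclic shift. So we may take $c_k=\eta^k$ with $\eta$ of order $3$, and
\[ s(ku+jv)=\alpha_j+\beta_j\eta^k \]
for suitable $\alpha_j,\beta_j$. The product in \eqref{eq:u} is now $(S+t_{ij}\alpha_j)^3+(t_{ij}\beta_j)^3$. Hence $\sum_jd_{ij}(t_{ij}\alpha_j)^e=0$ for $e=0,1,2$. As all $d_{ij}\neq0$, the number $t_{ij}\alpha_j$ is independent of $j$. The columns of $(t_{ij})$ are distinct and $t_{0j}=1$, so all $\alpha_j$ vanish. Thus, for some $\eta$ of order $3$,
\begin{equation}\label{eq:eta}
s(y+u)=\eta\,s(y)\qquad\text{for all } y .
\end{equation}

The map $\rho=\mathrm{diag}(1,\eta^{-1},\eta^{-2})$ multiplies each $r_i$ by $\eta$, so it sends $b(y)$ to $b(y+u)$. Since $r_i(c(z))=r_i(b(-iu-z))$, it sends $c(z)$ to $c(z-u)$. It therefore permutes the lines of $\Lambda$ through each $a(x)$, and fixes all nine points of $A$. But $\rho$ has only three fixed points.
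\end{proof}

\subsection{The group $\Alt_4$}

\begin{proposition}\label{pr:A4}
$G\not\cong\Alt_4$.
\end{proposition}
\begin{proof}
Suppose otherwise. Let $g$ have order $3$, and let $t_i=g^it_0g^{-i}$ ($i\in\Z_3$) be the involutions. The elements $x$ with $xt_jx^{-1}=t_i$ form the coset $g^{i-j}V_4$. They give two products $a(x)a(xt_j)$, which span a line $\fa_{ij}$ of $\mathbb P(\Sym^2W)$. Call these products the \emph{marked points} of $\fa_{ij}$. Define $\fb_{jk}$ and $\fc_{ki}$ in the same way.

Step 1: \emph{Local structure.} By Lemma \ref{lm:V4}, a $V_4$-member $\{a_1,a_2,a_3,a_4\}$ spans $W$. Its three lines are $\langle a_1a_2,a_3a_4\rangle$, $\langle a_1a_3,a_2a_4\rangle$ and $\langle a_1a_4,a_2a_3\rangle$. They are pairwise skew, since a nontrivial relation $a_1(\lambda a_2+\mu a_3)=a_4(\lambda'a_2+\mu'a_3)$ would make the four points collinear. They do not lie in a solid. Indeed, if $a_1,a_2,a_3$ is a basis, then the span of the six products contains all $a_ia_j$ with $i<j\leq3$ and at least two of the squares.

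The lines $\fa_{ij},\fb_{jk},\fc_{ki}$ come from one $V_4$-subnet and one involution of its labeling group. By Lemma \ref{lm:dih}, their marked points are the $v_r^2-v_s^2$ for four distinct noncollinear points $v_1,\ldots,v_4$. The squares $v_r^2$ are independent. Put $q_r=2v_r^2+2v_4^2-\sum_sv_s^2$ for $r=1,2,3$. The marked points on the three lines are $q_2\pm q_3$, $q_3\pm q_1$ and $q_1\pm q_2$. So the lines form a triangle $T_{ijk}$ in a plane $\Pi_{ijk}$. On each side, the two vertices are harmonic conjugates with respect to the marked points. In particular, either vertex on a side determines the other.

Step 2: \emph{Two triangles with a common side have the same vertices on it.} Suppose that $T_{ijk}$ and $T_{ijk'}$ have different vertices on $\fa_{ij}$. Then
\[ \Sigma:=\langle\Pi_{ijk},\Pi_{ijk'}\rangle=\langle\fb_{jk},\fb_{jk'}\rangle=\langle\fc_{ki},\fc_{k'i}\rangle . \]
Assume first that $\Sigma$ is a solid. Then $\fb_{jk}$ and $\fb_{jk'}$ are skew, so they meet every $\fa_{i'j}$ in different points. Hence the displayed equation holds with any $i'$ in place of $i$. So $\fc_{ki'}$ and $\fc_{k'i'}$ are skew lines in $\Sigma$. Every $\fa_{i'j'}$ meets both, and hence lies in $\Sigma$. This contradicts Step 1. By symmetry, any two triangles with a common side and different vertices on it are coplanar.

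So $\Sigma$ is a plane. Put $i'=i+k-k'$. The line $\fc_{ki'}$ comes from the same member as $\fc_{k'i}$, so it is skew to it. Hence $\Pi_{i'jk}\neq\Sigma=\Pi_{ijk}$. By what we have just shown, $T_{i'jk}$ and $T_{ijk}$ have the same vertices on $\fb_{jk}$. So $\fa_{i'j}$ meets $\Sigma$ only in the point $\fa_{ij}\cap\fb_{jk}$. Since $\fa_{i'j}$ meets $\fb_{jk'}\subset\Sigma$, this point is also $\fa_{ij}\cap\fb_{jk'}$, contrary to our assumption.

Step 3: \emph{Nine quadratic forms.} By Step 2 there are $P_i,Q_j,R_k\in\Sym^2W$ such that $T_{ijk}$ has vertices $P_i,Q_j,R_k$. Its marked points are $P_i\pm\lambda_{ij}Q_j$, $Q_j\pm\mu_{jk}R_k$ and $R_k\pm\nu_{ki}P_i$, where $(\lambda_{ij}\mu_{jk}\nu_{ki})^2=1$. Rescale so that $\nu_{0i}=\mu_{j0}=1$. Then $\lambda_{ij}^2=1$, and $\mu_{jk}^2=\nu_{ki}^{-2}$ depends only on $k$. After rescaling the $R_k$, all these squares are $1$. Let $A_d,B_d,C_d$ be the forms of $a(g^dV_4),b(g^dV_4),c(g^dV_4)$. Up to nonzero scalars,
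\[ P_i^2-Q_j^2=A_{i-j},\qquad Q_j^2-R_k^2=B_{j-k},\qquad R_k^2-P_i^2=C_{k-i}. \]
For $i\neq i'$, the form $P_i^2-P_{i'}^2$ is nonzero and lies in $\langle A_{i-j},A_{i'-j}\rangle$ for every $j$. So the $A_d$ span a $2$-dimensional space $\mathcal A$ containing these differences. Likewise the $C_d$ span a $2$-dimensional space $\mathcal C$ containing them.

Suppose that $\mathcal A=\mathcal C$. Then $C_0,C_1,C_2$ are proportional on each line $a(x)=0$, so every line of $\Lambda$ has length at least $3$. But a point of $B$ off a line $\ell$ of $\Lambda$ is joined to six points of $(A\cup C)\cap\ell$ by six different lines of $\Lambda$. This gives $n\geq18$. So $\mathcal A\neq\mathcal C$, and $P_0^2,P_1^2,P_2^2$ are linearly dependent. By symmetry, so are the $Q_j^2$.

Step 4: \emph{Conclusion.} No two $P_i$ are proportional, since $\fa_{00},\fa_{11},\fa_{22}$ are pairwise skew. Suitable nonzero multiples of them therefore satisfy $P_0^2=(P_1-P_2)(P_1+P_2)$. The two factors, divided by their greatest common divisor, are nonproportional squares. So the factors are $s^2$ and $t^2$ for independent $s,t\in W$. Thus the $P_i$ span $\Sym^2\ell$, where $\ell=\langle s,t\rangle$, and $P_0$ has rank $2$. Likewise the $Q_j$ span $\Sym^2\ell'$ for a line $\ell'$. Since $A$ is not collinear, $\ell\neq\ell'$.

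Choose a basis with $\ell=\langle e_1,e_3\rangle$ and $\ell'=\langle e_2,e_3\rangle$. Some $Q_j$ has a nonzero coefficient $\alpha$ of $e_2^2$. The determinant of $P_0+\lambda Q_j$ is a polynomial of degree at most $2$ in $\lambda$. Its linear term is $\lambda\alpha\det(P_0)\neq0$, where $P_0$ is taken as a binary form. So it cannot vanish at two opposite nonzero values of $\lambda$. But both marked points of $\fa_{0j}$ are reducible forms, a contradiction.
\end{proof}

\section{Uniqueness results}

In this section $M$ is an abelian normal subgroup of $G$. An $M$-member is a \emph{cross} if it consists of five points on two lines, three on each. The common point of the lines belongs to the member and is its \emph{center}. A member is \emph{special} if it is a cross, or if $M\cong\Z_3^2$ and all the members of order $3$ contained in it are collinear.

\begin{lemma}\label{lm:rigid}
Let $|M|\geq5$ and $|M|\neq6$. Let $X=a(M)$ be neither collinear nor special. If two $M$-subnets containing $X$ lie on cubics $\Gamma$ and $\Gamma'$, then $\Gamma=\Gamma'$.
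\end{lemma}
\begin{proof}
We refer to the types (a), (b), (c) of Proposition \ref{pr:alg}.

Case 1: No three points of $X$ are collinear. Both subnets have type (a), and $X$ lies on an irreducible conic or cubic in each curve. On either curve, the third point of the chord $a(x)a(y)$ depends only on $xy$, and it determines $xy$. Since $M$ has at most four elements with square $1$, each product comes from at least two chords. These chords meet in the third point, which is not in $X$. So the curves share $2|M|\geq10$ points, and they are equal if one of them is irreducible. If both are reducible, their conics share $X$ and their lines share the other points.

Case 2: Four points of $X$ are collinear. Their line lies in both cubics. The number of points of $X$ on it shows that both subnets have type (b) or both have type (c), with the same $H$. In type (c) all three sides are common. In type (b) the conics share at least four points of $X$. They also share the two fixed points of the projectivities that translate the points of $X$ on the line.

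Case 3: $X$ has three collinear points, but not four. Each cubic is irreducible, or it has type (c) and $|M|=9$.

Let both be irreducible. A collinear triple determines an element $s$ such that, on both curves, $a(x)+a(y)+a(w)=\delta$ if and only if $xyw=s$. If $x^3\neq s$, both tangents at $a(x)$ pass through $a(sx^{-2})$. If $\Gamma\neq\Gamma'$, B\'ezout's theorem gives
\[ 2|M|-|\{x\mid x^3=s\}|\leq9 . \]
Then either $M\cong\Z_5$ and $X$ is a cross, or $M\cong\Z_3^2$ and $X$ consists of nine flexes. In both cases $X$ is special.

Let $\Gamma$ have type (c) with subgroup $H$, so that the three $H$-members in $X$ are collinear. If $\Gamma'$ is irreducible, then all points of $X$ are flexes of $\Gamma'$, and $X$ is special. If $\Gamma'$ has type (c) with the same subgroup, then $\Gamma=\Gamma'$. If its subgroup is different, then $M\cong\Z_3^2$, and $X$ has a collinear member $\{a(x_1),a(x_2),a(x_3)\}$ transversal to the sides of $\Gamma$. The triples $\{a(x_ih_i)\}$ with $h_i\in H$ and $h_1h_2h_3=1$ are then collinear too, so $X$ is special.
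\end{proof}

\begin{proposition}\label{pr:rigid}
Let $|M|\geq5$ and $|M|\neq6$, and let all nondegenerate $M$-subnets be algebraic. If some $M$-member is neither collinear nor special, then $\Lambda$ is algebraic.
\end{proposition}
\begin{proof}
Let $X\subset A$ be this member. All subnets containing $X$ lie on one cubic $\Gamma$, so $B\cup C\subset\Gamma$. By Lemma \ref{lm:two} they have another noncollinear member, say $Y\subset B$. Any member of $A$ forms a subnet with $Y$ and some $Y'\subset C$, and this subnet lies on a cubic $\Gamma'$. If $Y$ is not special, then $\Gamma'=\Gamma$ by Lemma \ref{lm:rigid}. If $Y$ is special, then $\Gamma$ is irreducible or of type (c). The set $Y\cup Y'\subset\Gamma\cap\Gamma'$ has at least ten points in the first case, and six points on each side in the second. Again $\Gamma'=\Gamma$.
\end{proof}

\begin{lemma}\label{lm:12}
If $G$ is nonabelian of order $12$ and $M\cong\Z_6$, then all $M$-members are collinear.
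\end{lemma}
\begin{proof}
Suppose that $X=a(M)$ is not collinear. Let $u\in M$ have order $3$; the elements outside $M$ invert $u$. Each $M$-subnet containing $X$ is algebraic by Proposition \ref{pr:cyclic}. We claim that a projectivity $\rho$ translates this subnet by $u$.

In types (a) and (b) we use the translation by $\varepsilon(u)$. In type (c), the sides of the triangle are three disjoint lines of a nondegenerate $\langle u\rangle$-subnet, so the projectivity of Lemma \ref{lm:phi} permutes them. The other nine points are the harmonic conjugates of the points of that subnet with respect to the vertices. So this projectivity translates them too, and the claim holds.

In all types, $\rho$ has exactly three fixed points by Lemma \ref{lm:phi}. As $X$ has no four collinear points, its action on $X$ determines $\rho$. So one projectivity $\rho$ maps $b(y)$ to $b(uy)$ and $c(z)$ to $c(zu)$, for all $y,z\in G$. If $x\notin M$ and $xyz=1$, then $x(uy)(zu)=xux^{-1}u=1$. Hence $\rho$ permutes the lines of $\Lambda$ through $a(x)$. It thus fixes the six points of $A\setminus X$, a contradiction.
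\end{proof}

\begin{lemma}\label{lm:55}
If $G=\Z_5^2$, then some member of order $5$ is not a cross.
\end{lemma}
\begin{proof}
Suppose that all are crosses, and write $G$ additively. By Propositions \ref{pr:cyclic} and \ref{pr:alg}, every subnet of order $5$ lies on an irreducible cubic. The center $a(x)$ of a member $X=a(x+M)$ is a flex of the cubic of each $M$-subnet containing $X$. The involution of that flex maps $a(x+s)$ to $a(x-s)$ for $s\in M$. Since $X$ contains a frame, we obtain the same projectivity $\sigma_x$ for all these subnets. It exchanges $b(y)$ and $c(-x-y)$ for every $y\in G$.

Let $a(x')$ be the center of another $M$-member. Then $\sigma_{x'}\sigma_x$ maps $b(y)$ to $b(y+x-x')$. So it preserves the cross $b(\langle x-x'\rangle)$ and moves its center, which is impossible.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence was shown in Remark \ref{rm:exist}. For the classification we use induction on $n$. By Proposition \ref{pr:cyclic} we may assume that $G$ is not cyclic. By Proposition \ref{pr:alg}, case (i) holds as soon as $\Lambda$ is algebraic.

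By Lemma \ref{lm:basic}(iii) and induction, every proper subgroup of $G$ is in the list of the theorem, and so is supersolvable. A finite group whose proper subgroups are all supersolvable is solvable, by Huppert \cite{Hu}. Let $r$ be the least prime which is the index of a normal subgroup $M$. Choose $M$ abelian if possible.

Case 1: $|M|\leq4$. If $r\geq5$, then $G=M\times\Z_r$, and the minimality of $r$ makes $G$ cyclic. So $r\leq3$, and $G$ is one of
\[ V_4,\quad \Sym_3,\quad \text{the dihedral group of order }8,\quad Q_8,\quad \Z_4\times\Z_2,\quad \Z_2^3,\quad \Z_3^2,\quad \Alt_4 . \]
For $Q_8$ there is nothing to prove. The others are covered by Lemmas \ref{lm:dih} and \ref{lm:222}, Corollary \ref{co:quot}, and Propositions \ref{pr:33} and \ref{pr:A4}.

Case 2: $M$ is nonabelian and $M\not\cong Q_8$. Then $M$ has a unique cyclic subgroup $H$ of index $2$. It is normal in $G$, and $|H|\geq3$. Every $M$-subnet is degenerate or of tetrahedron type, so all $H$-members are collinear. Proposition \ref{pr:coll} applies.

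Case 3: $M\cong Q_8$. Every group of order $16$ has an abelian subgroup of index $2$, so $r$ is odd. By the minimality of $r$, the group $G$ is not $Q_8\times\Z_r$. Hence $G\cong\mathrm{SL}(2,3)$. By Corollary \ref{co:quot}, Proposition \ref{pr:quot} applies to its center $Z$. As $G$ is nonabelian, $\Lambda$ is not algebraic, so $\Lambda/Z$ is nondegenerate. A general projection of $\Lambda/Z$ contradicts Proposition \ref{pr:A4}.

Case 4: $M$ is abelian and $|M|\geq5$. By induction, all nondegenerate $M$-subnets are algebraic. If all $M$-members are collinear, then $M$ is cyclic by Lemma \ref{lm:two}, and Proposition \ref{pr:coll} applies. So assume that some member is not collinear.

If $|M|=6$, then $r=2$, because a group of twice odd order has a subgroup of index $2$. By Lemma \ref{lm:12}, $G\cong\Z_6\times\Z_2$, and Corollary \ref{co:quot} applies. If $|M|\neq6$, then by Proposition \ref{pr:rigid} we may assume that every member is collinear or special. Thus $M\cong\Z_3^2$ or $M\cong\Z_5$.

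Let $M\cong\Z_3^2$. An element of prime order in $\mathrm{GL}(2,3)$ has an eigenvector, so $M$ contains a normal subgroup $H$ of $G$ of order $3$. All $H$-members are collinear, and Proposition \ref{pr:coll} applies.

Let $M\cong\Z_5$. A subnet containing a cross lies on an irreducible cubic, so it has no collinear member. Hence all $M$-members are crosses. As $G$ is not cyclic, it is dihedral of order $10$ or isomorphic to $\Z_5^2$. Two lines covering a cross meet in its center, so the dihedral group contradicts Lemma \ref{lm:dih}(ii). If $G\cong\Z_5^2$, the preceding argument applies to each subgroup of order $5$. Either it proves the theorem for one of them, or all members of order $5$ are crosses, contrary to Lemma \ref{lm:55}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{co:long} and \ref{co:nets}]
Let $\ell$ have length $m\geq3$. If $\Lambda$ is algebraic, Proposition \ref{pr:alg} gives case (i) or (ii) of Corollary \ref{co:long}. If $G\cong Q_8$, then $m=4$, and $\Lambda$ is of tetrahedron type by Lemma \ref{lm:dih}(i). If $\Lambda$ is of tetrahedron type with respect to $H$, then the group of $\ell$ meets $H$ nontrivially. So $\ell$ contains two points of an $H$-member, hence the whole member, and its group is $H$. Thus a face of the tetrahedron projects onto $\ell$, which is case (iii).

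Finally, a multinet of tetrahedron type with center on a face is not a dual $3$-net. So Corollary \ref{co:nets} follows from Theorem \ref{th:main}.
\end{proof}

\end{document}
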